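# Conformal-harmonic maps on every four-manifold, and beyond the Gursky–Viaclovsky threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Biquard and Madani proved that every homotopy class of maps from a closed conformal four-manifold to a closed nonpositively curved manifold contains a conformal-harmonic map, provided the Yamabe constant $\mu$ and the total $Q$-curvature $\kappa$ satisfy $\mu>0$ and $\kappa+\frac16\mu^2>0$. We prove this conclusion, with energy-minimizing maps, for a $C^1$-open and $C^{0,\alpha}$-dense set of metrics on every closed four-manifold. We also show that $\frac16$ can be replaced by a larger universal constant, but that $\mu>0$ alone does not suffice.

## 1. Introduction

Throughout, $M$ is a closed connected four-manifold and all metrics are smooth. A *target* is a closed connected Riemannian manifold $N$ of nonpositive sectional curvature. For $u:M\to N$, let $\tau=\operatorname{tr}\nabla du$ be the tension field and $B=B_u$ the pullback of the metric of $N$. Bérard's energy [2] is
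$$\mathcal E_g(u)=\int_M\big(|\tau|^2+\langle A_g,B\rangle\big)\,dv_g,\qquad A_g=\tfrac23S_g\,g-2\operatorname{Ric}_g .$$
It depends only on the conformal class of $g$. Its critical points are called *conformal-harmonic*, or *C-harmonic*. On real functions it is the quadratic form of the Paneitz operator $P_g$. Put
$$\mu=\inf_{\tilde g\in[g]}\frac{\int S_{\tilde g}\,dv_{\tilde g}}{\operatorname{Vol}(\tilde g)^{1/2}},\qquad \kappa=\frac1{12}\int_M\big(S_g^2-3|\operatorname{Ric}_g|^2\big)\,dv_g .$$

### Previous results

Gursky and Viaclovsky [8] proved that $P_g\ge0$, with kernel the constants, if
$$\mu>0,\qquad \kappa+\tfrac16\mu^2>0. \tag{1}$$
Using their work and Lamm's analysis of the biharmonic map flow [10], Biquard and Madani [3] proved that under (1) every homotopy class of maps to every target contains a C-harmonic map.

To my knowledge this is still the best general existence theorem. It says nothing about manifolds without metrics of positive scalar curvature, such as $T^4$ or any other manifold admitting nonpositive curvature [7].

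Two special cases are easier. If $g$ is Einstein, harmonic maps are C-harmonic, so the Eells–Sampson theorem [6] applies. If $N$ is a circle, the equation is linear, and it is solvable when $\ker P_g=\mathbb R$; see [5] for the genericity of this condition. Other later work concerns small-energy uniqueness [12] and the extrinsic version of the energy [11].

### New results

**Theorem 1.** *There is a universal constant $c_0>\frac16$ such that every closed connected four-manifold $M$ carries a conformally invariant set $\mathcal U$ of metrics with the following properties.*

*(a) If $g\in\mathcal U$, then every homotopy class of maps from $M$ to every target contains a smooth C-harmonic map which minimizes $\mathcal E_g$ in that class.*

*(b) $\mathcal U$ is open in the $C^1$ topology and dense in the $C^{0,\alpha}$ topology for every $\alpha<1$. More precisely, every metric is the uniform limit of a $C^1$-bounded sequence in $\mathcal U$ with the same volume form.*

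*(c) $\mathcal U$ contains every metric with $\mu>0$ and $\kappa+c_0\mu^2>0$.*

We take $\mathcal U$ to be the set of *coercive* metrics: those for which there is $c>0$ with
$$\mathcal E_g(u)\ge c\int_M|du|^2\,dv_g\quad\text{for all targets }N\text{ and all smooth }u:M\to N .$$
Biquard and Madani derived this inequality from (1). The main new points are (b) and (c). Taking $N=\mathbb R/\mathbb Z$ gives a consequence for the Paneitz operator.

**Corollary 2.** *Every closed connected four-manifold has a $C^{0,\alpha}$-dense set of metrics with $P_g\ge0$ and $\ker P_g=\mathbb R$. The Gursky–Viaclovsky criterion for this property holds with $c_0$ in place of $\frac16$.*

The next theorem limits further improvements.

**Theorem 3.** *(a) Every $M$ has a nonempty $C^1$-open set of metrics for which $\mathcal E_g$ is unbounded below on null-homotopic maps to any target of positive dimension.*

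*(b) For any nontrivial homotopy class of maps $M\to S^1$, the metrics for which this class contains no C-harmonic map are $C^{0,\alpha}$-dense for every $\alpha<1$.*

*(c) On $S^1\times S^3$ there are metrics as in (b) with $\mu>0$.*

So density in Theorem 1(b) cannot be improved to $C^1$, and the optimal constant in the Biquard–Madani theorem is finite and strictly larger than $\frac16$. I do not determine this constant. The proof gives only a small gain $c_0-\frac16$, which I have not computed.

Theorem 1(b) uses rapidly oscillating metrics. They are Riemannian analogues of high-frequency gravitational waves [4], superposed as in Nash's construction [13]; see [15] for related flexibility results for scalar curvature. Their curvature is unbounded, but its unbounded part contributes negligibly to $\mathcal E$, uniformly over all maps and targets. Theorem 1(c) holds because near-equality in the argument of [3, 8] contradicts the contracted Bianchi identity.

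## 2. Estimates independent of the target

We use $g$-orthonormal frames and sum over repeated indices. We write $\Delta=\operatorname{tr}\nabla^2$ and $\|\cdot\|=\|\cdot\|_{L^2}$, and $u_i,u_{ij}$ for the components of $du,\nabla du$. Set
$$\mathcal F(u)=\|\tau\|^2+\|du\|^2,\qquad \omega_i=\langle\tau,u_i\rangle,\qquad \Theta_{ij}=-\langle R^N(u_i,u_k)u_k,u_j\rangle .$$
Nonpositive curvature makes the symmetric tensor $\Theta$ nonnegative, so $|\Theta|\le\operatorname{tr}\Theta$. In this section $C$ depends only on $(M,g)$.

Since $\mathcal F\le\mathcal E_g+C\|du\|^2$, coercivity is equivalent to $\mathcal E_g\ge c\,\mathcal F$ for some $c>0$.

**Lemma 4.** *For every smooth map $u$ to a target and every smooth symmetric $2$-tensor $h$,*
$$\|\nabla du\|^2+\|du\|_{L^4}^2+\|B\|_{W^{1,1}}\le C\mathcal F(u), \tag{2}$$
$$\Big|\int\langle\Delta h,B\rangle\Big|\le C\big(\|h\|_\infty+\|\operatorname{div}h\|_\infty\big)\mathcal F(u). \tag{3}$$

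*Proof.* Commuting derivatives gives $\nabla_k\nabla_ku_i=\nabla_i\tau+\operatorname{Ric}_{ik}u_k-R^N(u_i,u_k)u_k$. Hence
$$\begin{aligned}\Delta B_{ij}-\nabla_i\omega_j-\nabla_j\omega_i={}&2\langle u_{ki},u_{kj}\rangle-2\langle\tau,u_{ij}\rangle+2\Theta_{ij}\\&+\operatorname{Ric}_{ik}B_{kj}+\operatorname{Ric}_{jk}B_{ki}.\end{aligned} \tag{4}$$
Integrating the trace gives Bochner's formula
$$\|\nabla du\|^2+\int\operatorname{tr}\Theta=\|\tau\|^2-\int\langle\operatorname{Ric},B\rangle . \tag{5}$$
Together with the Kato and Sobolev inequalities and $|\nabla B|\le2|du||\nabla du|$, this proves (2).

It also shows that $\omega$ and the right side of (4) have $L^1$ norm at most $C\mathcal F(u)$. Pairing (4) with $h$ and integrating by parts proves (3). ∎

If $\hat g$ is another metric and $\Gamma=\hat\nabla-\nabla$, then
$$\widehat{\operatorname{Ric}}_{ij}=\operatorname{Ric}_{ij}+\nabla_k\Gamma^k_{ij}-\nabla_i\Gamma^k_{kj}+\Gamma^k_{kl}\Gamma^l_{ij}-\Gamma^k_{il}\Gamma^l_{jk}. \tag{6}$$

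**Lemma 5.** *If $\varepsilon=\|\hat g-g\|_{C^1}$ is small, then $|\mathcal E_{\hat g}(u)-\mathcal E_g(u)|\le C\varepsilon\mathcal F(u)$. In particular, $\mathcal U$ is $C^1$-open.*

*Proof.* We have $\Gamma=O(\varepsilon)$ and $\hat\tau=\hat g^{ij}(u_{ij}-\Gamma^k_{ij}u_k)$. So $\|\hat\tau-\tau\|\le C\varepsilon\mathcal F^{1/2}$ by (2), which handles the first term of the energy. The second term is
$$\int\widehat{\operatorname{Ric}}_{ij}\,\Phi^{ijkl}B_{kl}\,dv_g,\qquad \Phi^{ijkl}=\big(\tfrac23\hat g^{ij}\hat g^{kl}-2\hat g^{ik}\hat g^{jl}\big)\frac{dv_{\hat g}}{dv_g}.$$
The tensor $\Phi$ differs from its value at $\hat g=g$ by $O(\varepsilon)$ in $C^1$. Insert (6) and integrate the $\nabla\Gamma$ terms by parts. The result differs from $\int\langle A_g,B\rangle$ by at most $C\varepsilon\|B\|_{W^{1,1}}$, and (2) applies. ∎

## 3. Smooth minimizers

Theorem 1(a) is the case $A=A_g$, $\eta=0$ of the next proposition. The general case is needed in Section 5.

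For a vector field $V$ along $u$, write $JV=-\Delta^uV-R^N(V,u_i)u_i$, where $\Delta^u$ is the Laplacian of the pullback connection.

**Proposition 6.** *Let $N$ be a target, $A$ a smooth symmetric $2$-tensor on $M$, and $\eta\ge0$. Put*
$$\mathcal G(u)=\|\tau\|^2+\int\langle A,B\rangle+\eta\|du\|^4 .$$
*Suppose $\|du\|$ is bounded on each sublevel set of $\mathcal G$ in $C^\infty(M,N)$. Then each homotopy class contains a smooth minimizer of $\mathcal G$. It satisfies*
$$J\tau=-\operatorname{div}(A'du),\qquad A'=A+2\eta\|du\|^2g . \tag{7}$$

We use a linear regularity lemma.

**Lemma 7.** *Suppose $w\in W^{1,2}(M,\mathbb R^d)$ satisfies $\Delta w=\Omega\cdot dw+f$, with $\Omega\in L^4$, $f\in L^r$ and $2\le r<4$. Then $w\in W^{2,r}$.*

*Proof.* Split $\Omega=\Omega_1+\Omega_2$, with $\Omega_2$ bounded and $\|\Omega_1\|_{L^4}$ small. For $1<q<4$ we have $\|\Omega_1\cdot dv\|_{L^q}\le C_q\|\Omega_1\|_{L^4}\|v\|_{W^{2,q}}$. So $\mathcal D=1-\Delta+\Omega_1\cdot d$ is an isomorphism $W^{2,q}\to L^q$ for $q=\frac43,2,r$.

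The equation gives $w\in W^{2,4/3}$ and $\mathcal Dw=w-\Omega_2\cdot dw-f\in L^2$. Hence $w\in W^{2,2}\subset W^{1,4}$. Then $\mathcal Dw\in L^r$, so $w\in W^{2,r}$. ∎

*Proof of Proposition 6.* Embed $N$ isometrically in $\mathbb R^d$, with nearest-point projection $\Pi$ and second fundamental form $\mathrm{II}$. For $u\in W^{2,2}(M,N)$, let $p$ be the orthogonal projection onto $T_uN$. Then
$$\tau=p\Delta u,\qquad \Delta u=\tau+\mathrm{II}(u_i,u_i). \tag{8}$$

**Step 1: a weak minimizer.** Smooth maps are dense in $W^{2,2}(M,N)$, by the argument of [14]. Indeed $du\in L^4$, so by Poincaré's inequality the mollifications of $u$ lie uniformly close to $N$, and their projections to $N$ converge to $u$ in $W^{2,2}$. The hypothesis, (2) and (8) therefore show that the sublevel sets of $\mathcal G$ in $W^{2,2}(M,N)$ are bounded.

White [16] assigns to each $u\in W^{1,4}(M,N)$ a homotopy class of maps from the $3$-skeleton of $M$ to $N$, called its $3$-homotopy type. For smooth $u$ it is the class of the restriction. If $u_k\rightharpoonup u$ in $W^{1,4}$, then $u_k$ and $u$ have the same type for large $k$. Since $N$ is aspherical, smooth maps of the same type are homotopic.

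Minimize $\mathcal G$ among $W^{2,2}$ maps of the prescribed type. Along a weakly convergent minimizing sequence, $du$ converges strongly in $L^2$ and $\tau=p\Delta u$ converges weakly in $L^2$. So the limit $u$ is a minimizer. It remains to prove that $u$ is smooth.

Let $V=pV\in W^{2,2}\cap L^\infty$. For small $t$, the maps $\Pi(u+tV)$ have the same type as $u$. Their tension fields, and the $t$-derivatives of these, are dominated by a fixed $L^2$ function. The usual first variation formula therefore gives the weak form of (7), which we write as
$$\int\langle\tau,JV+V\rangle=\int\langle F,V\rangle,\qquad F=\tau-\operatorname{div}(A'du)\in L^2 . \tag{9}$$

**Step 2: an estimate for $\tau$.** Let $\psi=p\psi$ be bounded and measurable. On the space of $V=pV\in W^{1,2}$, consider the form
$$\int|\nabla V|^2+|V|^2-\langle R^N(V,u_i)u_i,V\rangle .$$
It is equivalent to the squared $W^{1,2}$ norm, because the curvature term is nonnegative and
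$$\big\||du||V|\big\|\le C\|du\|_{L^4}\big(\|\nabla V\|+\|V\|\big).$$
So $JV+V=\psi$ has a weak solution $V$.

Test this equation with $\varphi V(|V|^2+\varepsilon)^{-1/2}$, where $\varphi\ge0$, and let $\varepsilon\to0$. The sign of the curvature gives $(1-\Delta)|V|\le|\psi|$. Thus $|V|\le G|\psi|$, where $G=(1-\Delta)^{-1}$. In particular $V$ is bounded.

In the sense of distributions,
$$\Delta V=\Delta^uV+(\partial_ip)(1+p)\partial_iV+(\Delta p)V .$$
Here $\Delta^uV=V-\psi-R^N(V,u_i)u_i$ and $(\Delta p)V$ belong to $L^2$, and $dp\in L^4$. Lemma 7 gives $V\in W^{2,2}$, so $V$ can be used in (9):
$$\int\langle\tau,\psi\rangle=\int\langle F,V\rangle\le\int|F|\,G|\psi|=\int|\psi|\,G|F| .$$
Since $\psi$ is arbitrary, $|\tau|\le G|F|\in W^{2,2}$. Hence $\tau\in L^r$ for all $r<\infty$.

**Step 3: smoothness.** Lemma 7 applied to (8) gives $u\in W^{2,r}$ for all $r<4$. Then $du\in L^r$ for all $r<\infty$, and (8) gives $u\in W^{2,r}$ for all $r<\infty$.

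Taking $V=p\Phi$ in (9), with $\Phi\in C^\infty(M,\mathbb R^d)$, yields an equation $\Delta\tau=\operatorname{div}f_1+f_0$. The $f_i$ are polynomials in the first and second derivatives of $u$, with coefficients smooth in $(x,u)$. If $k\ge2$ and $u\in W^{k,r}$ for all $r<\infty$, it follows that $\tau\in W^{k-1,r}$, and then $u\in W^{k+1,r}$ by (8). So $u$ is smooth. ∎

## 4. Oscillating metrics

Call a smooth symmetric $2$-tensor $K$ *admissible* if $T=\frac25(\operatorname{tr}K)g-K$ is positive definite. Equivalently,
$$K=\tfrac23(\operatorname{tr}T)\,g-T\quad\text{with }T>0. \tag{10}$$
Admissible tensors form a convex $C^0$-open cone containing $g$.

**Proposition 8.** *If $K$ is admissible, there are metrics $g_n$ and numbers $\varepsilon_n\to0$ with the following properties.*

*(i) $dv_{g_n}=dv_g$, $\|g_n-g\|_{C^0}\le C/n$ and $\|g_n\|_{C^1}\le C$.*

*(ii) For every smooth map $u$ to every target,*
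$$\Big|\mathcal E_{g_n}(u)-\mathcal E_g(u)-\int\langle K,B\rangle\Big|\le\varepsilon_n\mathcal F(u).$$

*(iii) The functions $S_{g_n}$ are uniformly bounded and converge weakly to $S_g-\frac3{10}\operatorname{tr}K$.*

*For a segment $K_s=(1-s)K_0+sK_1$ of admissible tensors, $0\le s\le1$, the metrics $g_{n,s}$ can be chosen $C^\infty$-continuous in $s$, with (i)–(iii) uniform in $s$.*

*Proof.* We identify symmetric tensors with endomorphisms using $g$.

**Step 1: construction.** Let $T$ be as in (10). Locally, $T$ is a sum of four squares of nowhere vanishing one-forms. By the flow-box theorem, each such form is locally orthogonal to the differential of a function without critical points. Using cutoff functions whose squares sum to one, we obtain a finite decomposition
$$T=\sum_mc_m^2\,e_m\otimes e_m .$$
Here $c_m$ is smooth and compactly supported in an open set carrying a function $\phi_m$ without critical points and an orthonormal coframe $(\xi_m,e_m,e'_m,e''_m)$ with $\xi_m=d\phi_m/|d\phi_m|$.

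Multiply the $\phi_m$ by successively larger constants, so that $|d\phi_m|\ne|d\phi_l|$ on $\operatorname{supp}c_m\cap\operatorname{supp}c_l$ for $m\ne l$. Define
$$H_m=c_m(e'_m\otimes e'_m-e''_m\otimes e''_m),\qquad h=h_n=\sum_m\frac{\sqrt2\,\sin(n\phi_m)}{n|d\phi_m|}H_m,$$
and set $\hat g=g_n=g(e^h\cdot,\cdot)$. Each $H_m$ is trace-free and annihilates $\xi_m$. Therefore
$$\operatorname{tr}h=0,\qquad |h|+|\operatorname{div}h|\le C/n,\qquad |\nabla h|+|\nabla\operatorname{div}h|\le C,\qquad |\nabla^2h|\le Cn. \tag{11}$$
This proves (i).

Write $X_n\sim Y_n$ if $X_n-Y_n$ is uniformly bounded and tends to zero as a distribution. Put
$$U_{ij}=\nabla_ih_{kl}\nabla_jh_{kl},\qquad W_{ij}=\nabla_lh_{ik}\nabla_lh_{jk}.$$
Both have trace $|\nabla h|^2$. We have
$$\nabla h=\sum_m\sqrt2\cos(n\phi_m)\,\xi_m\otimes H_m+O(1/n).$$
The phases $2\phi_m$ and $\phi_m\pm\phi_l$, for $m\ne l$, have no critical points on the relevant supports. Integration by parts thus gives
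$$U\sim2\sum_mc_m^2\,\xi_m\otimes\xi_m,\qquad W\sim\sum_mc_m^2(e'_m\otimes e'_m+e''_m\otimes e''_m),\qquad |\nabla h|^2\sim2\operatorname{tr}T .$$
Consequently
$$\tfrac12U+W-\tfrac16|\nabla h|^2g\ \sim\ \sum_mc_m^2\big(\tfrac23g-e_m\otimes e_m\big)=K. \tag{12}$$

**Step 2: curvature.** If $Y_n=O(1/n)$ and $\nabla Y_n=O(1)$, then $\nabla Y_n\sim0$. Apply this to $\operatorname{div}h$ and to $h\otimes\nabla h$. Since $\nabla_k\nabla_ih_{jk}=\nabla_i(\operatorname{div}h)_j+O(1/n)$, we get
$$\nabla_k\nabla_ih_{jk}\sim0,\qquad \nabla_lh_{ik}\nabla_kh_{jl}\sim0,\qquad h\,\Delta h\sim(\Delta h)\,h\sim-W. \tag{13}$$

The volume forms agree, so $\Gamma^k_{kj}=0$ in (6). Also
$$\Gamma^k_{ij}=\tfrac12(\nabla_ih_{jk}+\nabla_jh_{ik}-\nabla_kh_{ij})+r^k_{ij},$$
with $r=O(1/n)$ and $\nabla r=O(1)$. By (13),
$$\nabla_k\Gamma^k_{ij}\sim-\tfrac12\Delta h_{ij},$$
$$\Gamma^k_{il}\Gamma^l_{jk}=\tfrac14U_{ij}-\tfrac12W_{ij}+\tfrac12\nabla_lh_{ik}\nabla_kh_{jl}+O(1/n)\sim\tfrac14U_{ij}-\tfrac12W_{ij}.$$
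Thus
$$\widehat{\operatorname{Ric}}\sim\operatorname{Ric}-\tfrac12\Delta h-\tfrac14U+\tfrac12W .$$

In particular $\widehat{\operatorname{Ric}}=-\frac12\Delta h+O(1)$. Since $\Delta h$ has size $n$, raising indices with $\hat g$ produces further terms of order one:
$$\begin{aligned}e^{-h}\,\widehat{\operatorname{Ric}}\,e^{-h}&=\widehat{\operatorname{Ric}}+\tfrac12\big(h\Delta h+(\Delta h)h\big)+O(1/n)\sim\operatorname{Ric}-\tfrac12\Delta h-\tfrac14U-\tfrac12W,\\ \hat S&=\operatorname{tr}\widehat{\operatorname{Ric}}+\tfrac12\operatorname{tr}(h\Delta h)+O(1/n)\sim S-\tfrac14|\nabla h|^2 .\end{aligned}$$
The second line proves (iii), because $\frac12\operatorname{tr}T=\frac3{10}\operatorname{tr}K$.

Let $\hat A^\sharp=\frac23\hat Se^{-h}-2e^{-h}\widehat{\operatorname{Ric}}\,e^{-h}$ be the tensor $A_{\hat g}$ with both indices raised by $\hat g$. The last two formulas and (12) give
$$R_n:=\hat A^\sharp-A_g-K-\Delta h\sim0 . \tag{14}$$

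**Step 3: energy.** The expression in (ii) equals
$$\|\hat\tau\|^2-\|\tau\|^2+\int\langle\Delta h,B\rangle+\int\langle R_n,B\rangle .$$
Equality of the volume forms gives $\hat\tau=\nabla_i(\hat g^{ij}u_j)$. Moreover $\nabla_i\hat g^{ij}=-(\operatorname{div}h)_j+O(1/n)=O(1/n)$. So $\|\hat\tau-\tau\|\le Cn^{-1}\mathcal F^{1/2}$ by (2).

By (3) and (11), $|\int\langle\Delta h,B\rangle|\le Cn^{-1}\mathcal F$.

Finally, the unit ball of $W^{1,1}$ is precompact in $L^1$, so (14) implies $R_n\to0$ in the dual norm of $W^{1,1}$. Together with (2), this proves (ii).

For a segment, use the waves for $K_0$ and $K_1$ together, with their $c_m$ multiplied by $\sqrt{1-s}$ and $\sqrt s$ respectively. The phases can be chosen independent of $s$, and all the estimates are then uniform. ∎

*Proof of Theorem 1(b).* Openness is Lemma 5. Given any $g$, the tensor $K=\Lambda g-A_g$ is admissible for large $\Lambda\ge1$. Proposition 8 gives
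$$\mathcal E_{g_n}(u)\ge\|\tau\|^2+\Lambda\|du\|^2-\varepsilon_n\mathcal F(u)\ge(1-\varepsilon_n)\mathcal F(u).$$
So $g_n$ is coercive for large $n$. By (i) and interpolation, $g_n\to g$ in $C^{0,\alpha}$ for every $\alpha<1$. ∎

## 5. Beyond the constant $1/6$

**Proposition 9.** *There is a universal $\delta\in(0,1)$ such that every metric satisfying*
$$S>0,\qquad |\operatorname{Ric}|\le(1+\delta)S,\qquad \|S-1\|\le\delta\mu \tag{15}$$
*is coercive.*

*Proof.* Suppose not. Then there are noncoercive metrics, on possibly varying manifolds, satisfying (15) along a sequence $\delta\to0$. In this proof $C$ is universal, and limits are taken along this sequence.

Put $\rho=\operatorname{Ric}/S$, so that $\operatorname{tr}\rho=1$ and $|\rho|\le1+\delta$.

**Step 1: bounded coefficients.** The definition of $\mu$ gives $\mu\|\varphi\|_{L^4}^2\le\int(6|d\varphi|^2+S\varphi^2)$. By (15), for $\delta\le\frac12$,
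$$\mu\|\varphi\|_{L^4}^2\le12\big(\|d\varphi\|^2+\|\varphi\|^2\big). \tag{16}$$
For any map to a target, (5) and (15) give
$$\|\nabla du\|^2\le\|\tau\|^2-\int\langle\rho,B\rangle+2\delta\mu\|du\|_{L^4}^2 .$$
Apply (16) to $|du|$ and absorb the last term. For small $\delta$ we obtain $\mu\|du\|_{L^4}^2\le C\mathcal F$. Hence
$$\|\nabla du\|^2\le\|\tau\|^2-\int\langle\rho,B\rangle+C\delta\mathcal F . \tag{17}$$
Since $A_g=S(\frac23g-2\rho)$, we likewise have $|\mathcal E_g-\mathcal E'|\le C\delta\mathcal F$, where
$$\mathcal E'(u)=\|\tau\|^2+\tfrac23\|du\|^2-2\int\langle\rho,B\rangle .$$

**Step 2: a map satisfying an equation.** As $g$ is not coercive, some map $v$ to some target has $\mathcal E_g(v)<\delta\|dv\|^2$. Since $\mathcal F(v)\le\mathcal E'(v)+C\|dv\|^2$, it follows that $\mathcal E'(v)<\sqrt\delta\,\|dv\|^2$ for small $\delta$. Choose $\eta>0$ so small that
$$\mathcal G(u)=\mathcal E'(u)-\sqrt\delta\,\|du\|^2+\eta\|du\|^4$$
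is negative at $v$.

The quartic term bounds $\|du\|$ on sublevel sets. So Proposition 6 gives a smooth critical point $u$ with $\mathcal G(u)<0$, and such a map is nonconstant. Rescale the metric of $N$, and $\eta$ with it, so that $\|du\|=1$. Then
$$J\tau=-\operatorname{div}(A'du),\qquad A'=\big(\tfrac23-\sqrt\delta+2\eta\big)g-2\rho . \tag{18}$$

**Step 3: near-equality.** Let $\nabla_0du$ be the trace-free part of $\nabla du$, and put
$$a=\|\tau\|^2,\qquad b=\|\nabla_0du\|^2=\|\nabla du\|^2-\tfrac14a,\qquad r=\int\langle\rho,B\rangle\le1+\delta .$$
The inequality $\mathcal G(u)<0$ reads
$$a+\tfrac23-2r+\eta<\sqrt\delta .$$
In particular $\mathcal F(u)\le C$, so (17) gives $b\le\frac34a-r+C\delta$. Combining the two inequalities,
$$\tfrac43b+\tfrac23(1-r)+\eta\le C\sqrt\delta .$$
Therefore $b\to0$, $\eta\to0$ and $r\to1$. The same two inequalities then give $a\to\frac43$.

Next, $\|\rho\,du-du\|^2\le(1+\delta)^2-2r+1\to0$, so $\|A'du\|\to\frac43$. Pair (18) with $\tau$ and use the sign of the curvature. This gives $\|\nabla\tau\|\le\|A'du\|$. Since $\int\langle\nabla\tau,du\rangle=-a$,
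$$\big\|\nabla\tau+\tfrac43du\big\|^2\le\|A'du\|^2-\tfrac83a+\tfrac{16}9\to0 .$$

Recall that $\nabla_i\omega_j=\langle\nabla_i\tau,u_j\rangle+\langle\tau,u_{ij}\rangle$. We conclude that
$$\big\|\nabla\omega+\tfrac43B-\tfrac14|\tau|^2g\big\|_{L^1}\to0 .$$
Using $\operatorname{tr}\rho=1$ and $\int\operatorname{div}\omega=0$, we get
$$I:=\int\langle\rho-\tfrac12g,\nabla\omega\rangle=-\tfrac43r+\tfrac14a+o(1)\to-1 . \tag{19}$$

**Step 4: the Bianchi identity.** The Einstein tensor $S(\rho-\frac12g)$ is divergence-free. So for every smooth one-form $X$,
$$I=\int\big\langle\rho-\tfrac12g,\ (1-S)\nabla X+\nabla(\omega-X)\big\rangle . \tag{20}$$
Since $S-1$ is controlled only in $L^2$, we take $X$ to be a truncation of $\omega$.

Let $Y=(\tau,du)$. Step 3 gives $\|Y\|+\|\nabla Y\|\le C$, and (16) then gives $\mu\|Y\|_{L^4}^2\le C$. For $\ell>0$ put
$$\chi=(1+\ell^2|Y|^2)^{-1/2},\qquad X=\chi\omega .$$
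We have $|\omega|\le|Y|^2$ and $|\nabla\omega|\le2|Y||\nabla Y|$. Also $\ell|Y|\chi\le1$, $\;1-\chi\le\ell|Y|$ and $|d\chi|\le\ell^2\chi^3|Y||\nabla Y|$. It follows that
$$|\nabla X|\le3\ell^{-1}|\nabla Y|,\qquad |\nabla(\omega-X)|\le3\ell|Y|^2|\nabla Y| .$$
By (20), (15) and Cauchy–Schwarz, $|I|\le C(\delta\mu/\ell+\ell/\mu)$. Choosing $\ell=\mu\sqrt\delta$ gives $|I|\le C\sqrt\delta$, which contradicts (19). ∎

*Proof of Theorem 1(c).* Let $\delta$ be as in Proposition 9 and put $c_0=(1+\delta^2)/6$. Suppose $\mu>0$ and $\kappa+c_0\mu^2>0$. Choose the representative $g$ with $S_g>0$.

For $\tilde g=e^{-2w}g$ and $\theta_t=1-t+t^2/3$, consider the equation
$$\big(\theta_tS_{\tilde g}^2-|\operatorname{Ric}_{\tilde g}|^2\big)\,dv_{\tilde g}=fe^{4w}\,dv_g,\qquad S_{\tilde g}>0. \tag{21}$$
The expression in parentheses is $8\sigma_2$ of $\frac12(\operatorname{Ric}_{\tilde g}-\frac t6S_{\tilde g}\tilde g)$, so this is the equation studied by Gursky and Viaclovsky. They prove [8, Propositions 2.2, 3.1, 4.1, 5.1 and §5] that there are $t_0<0$ and a smooth $f>0$ such that, for $t\in[t_0,0]$:

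- the set of $t$ for which (21) has a smooth solution is relatively open and contains $t_0$;
- all solutions satisfy uniform bounds $w\le C$ and $|dw|\le C$;
- any sequence of solutions with $w$ uniformly bounded below subconverges to a solution.

These three facts do not use hypothesis (1).

If (21) is solvable at $t=0$, we argue as in [3]. In the metric $\tilde g$ we have $|\operatorname{Ric}|<S$. By (5) and $|\nabla du|^2\ge\frac14|\tau|^2$,
$$\mathcal E(u)\ge\tfrac23\int\langle S\tilde g-\operatorname{Ric},B\rangle ,$$
so $\tilde g$ is coercive.

Otherwise the set of solvable $t$ is not closed. There is then a sequence of solutions with $\min w\to-\infty$, and hence $\max w\to-\infty$. Integrating (21) along it gives
$$4\kappa+\big(\theta_t-\tfrac13\big)\int S_{\tilde g}^2\,dv_{\tilde g}\to0 .$$
Since $-4\kappa<\frac23(1+\delta^2)\mu^2$, some solution satisfies
$$\big(\theta_t-\tfrac13\big)\int S_{\tilde g}^2\,dv_{\tilde g}\le\tfrac23(1+\delta^2)\mu^2 .$$
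Here $\theta_t\ge1$, and $\int S_{\tilde g}^2\,dv_{\tilde g}\ge\mu^2$ by Cauchy–Schwarz. Hence
$$\theta_t\le1+\delta^2,\qquad \int S_{\tilde g}^2\,dv_{\tilde g}\le(1+\delta^2)\mu^2 .$$
The first bound and (21) give $|\operatorname{Ric}_{\tilde g}|\le(1+\delta)S_{\tilde g}$.

Scale $\tilde g$ so that $S_{\tilde g}$ has mean value $1$. Then $\operatorname{Vol}(\tilde g)\ge\mu^2$, so
$$\int(S_{\tilde g}-1)^2dv_{\tilde g}=\int S_{\tilde g}^2\,dv_{\tilde g}-\operatorname{Vol}(\tilde g)\le\delta^2\mu^2 .$$
Proposition 9 shows that $\tilde g$ is coercive. In both cases $g$ is coercive, by conformal invariance. ∎

## 6. Proof of Theorem 3

Fix $g$. On closed $W^{1,2}$ one-forms use the norm $(\|\operatorname{div}\beta\|^2+\|\beta\|^2)^{1/2}$, which is equivalent to the $W^{1,2}$ norm by Bochner's formula. Define
$$Q_g(\beta,\beta')=\int\operatorname{div}\beta\,\operatorname{div}\beta'+A_g(\beta,\beta'),\qquad Q^K=Q_g+\int K(\cdot,\cdot).$$
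Let $Z_0=\{df:f\in W^{2,2}\}$. Relative to the $L^2$ product, the form $Q^K|_{Z_0}$ has discrete spectrum and smooth eigenforms. Its lowest eigenvalue $\nu(K)$ is continuous in $K$, and $\nu(K+\sigma g)=\nu(K)+\sigma$.

### Part (a)

Let $f$ be a nonconstant smooth function and take $T=g+t\,df\otimes df$ in (10). Then
$$K(df,df)=\tfrac53|df|^2-\tfrac t3|df|^4 ,$$
so $Q^K(df,df)<0$ for large $t$. Proposition 8, applied to $f\bmod1$, gives a metric for which $\mathcal E(f)<0$. By Lemma 5 this is a $C^1$-open condition. For any unit-speed geodesic $\gamma$ in a target, $\mathcal E(\gamma\circ sf)=s^2\mathcal E(f)\to-\infty$ as $s\to\infty$. This proves (a).

The computation also shows that $\nu$ takes negative values on admissible tensors. It is positive on large multiples of $g$.

### Part (b)

Take $S^1=\mathbb R/\mathbb Z$. Let $\beta_0$ be the differential of a map in the given class; it is closed and not exact. Put $Z=Z_0\oplus\mathbb R\beta_0$.

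A map $u$ in the class has $du\in\beta_0+Z_0$. It is C-harmonic for a metric $\hat g$ exactly when $Q_{\hat g}(du,Z_0)=0$. So there is no such map if some $\zeta\in Z_0$ satisfies
$$Q_{\hat g}(\zeta,Z_0)=0,\qquad Q_{\hat g}(\zeta,\beta_0)\ne0 . \tag{22}$$

**Lemma 10.** *Let $\mathcal K$ be a convex $C^0$-open set of smooth symmetric tensors on which $\nu$ takes both signs. Then there is $K\in\mathcal K$ such that $\nu(K)=0$, the null space of $Q^K|_{Z_0}$ is a line $\mathbb R\zeta$, and $Q^K(\zeta,\beta_0)\ne0$.*

*Proof.* Among the $K\in\mathcal K$ with $\nu(K)=0$, choose one whose null space has least dimension. Let $\zeta\ne0$ be a null vector and $v=\operatorname{div}\zeta$. Then
$$\Delta\zeta=dv+\operatorname{Ric}(\zeta),\qquad \Delta v=\operatorname{div}\big((A_g+K)\zeta\big).$$
Aronszajn's theorem [1] says that a solution of $|\Delta w|\le C(|w|+|\nabla w|)$ on a connected manifold which vanishes on a nonempty open set vanishes identically. Applied to $w=(\zeta,v)$, it shows that $\zeta\ne0$ on a dense set.

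Consequently, if a smooth one-form $\beta$ is not a constant multiple of $\zeta$, the symmetric products $\zeta\odot\zeta$ and $\zeta\odot\beta$ are linearly independent over $\mathbb R$. There is then a smooth symmetric tensor $L$ with
$$\int L(\zeta,\zeta)=0,\qquad \int L(\zeta,\beta)\ne0 . \tag{23}$$
For small $t$, the tensor $K(t)=K+tL-\nu(K+tL)g$ lies in $\mathcal K$ and has $\nu=0$.

If the null space has dimension at least two, choose $\beta$ in it. By (23), the form $\int L$ on the null space is not a multiple of the $L^2$ product. First-order perturbation theory [9] shows that the zero eigenvalue splits. So $K(t)$ has a smaller null space for small $t>0$, a contradiction. Thus the null space is $\mathbb R\zeta$.

If $Q^K(\zeta,\beta_0)\ne0$, we are done. Otherwise the Fredholm alternative gives a smooth $\beta\in\beta_0+Z_0$ with $Q^K(\beta,Z_0)=0$. This $\beta$ is not exact, so we can choose $L$ as in (23). Then $\nu(K+tL)=O(t^2)$, and the null space for $K(t)$ is spanned by a form $\zeta_t$ with $\zeta_t\to\zeta$. Hence
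$$Q^{K(t)}(\zeta_t,\beta_0)=Q^{K(t)}(\zeta_t,\beta)=\int\big(K(t)-K\big)(\zeta_t,\beta)=t\int L(\zeta,\beta)+o(t).$$
This is nonzero for small $t\ne0$, so $K(t)$ has the required properties. ∎

Let $\mathcal K$ be the cone of admissible tensors and take $K$ from Lemma 10. The operator
$$Z_0\to Z^*,\qquad \zeta\mapsto Q^K(\zeta,\cdot),$$
is injective. It is a compact perturbation of an isometric embedding, so it is bounded below. Injectivity therefore persists for all forms close to $Q^K$ in norm.

Apply Proposition 8 to the segment from $K_0=K-\sigma g$ to $K_1=K+\sigma g$, where $\sigma>0$ is small and the segment lies in $\mathcal K$. Every smooth element of $Z$ is a multiple of the differential of a map to $S^1$. Hence $Q_{g_{n,s}}\to Q^{K_s}$ in norm on $Z$, uniformly in $s$.

For large $n$, the lowest eigenvalue of $Q_{g_{n,s}}|_{Z_0}$ is negative at $s=0$ and positive at $s=1$. It therefore vanishes at some $s_n$. By the persistence of injectivity, a corresponding null vector satisfies (22) for $\hat g=g_{n,s_n}$. Since $g_{n,s_n}\to g$ in $C^{0,\alpha}$, this proves (b).

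### Part (c)

Let $g$ be the product of a circle, with arclength $x$, and the unit three-sphere. Then $S_g=6$ and $A_g=4\,dx^2$. Let $\mathcal K$ consist of the admissible tensors with $\operatorname{tr}K<20$, or equivalently $\operatorname{tr}T<12$.

We have $g\in\mathcal K$ and $\nu(g)>0$. To find a negative value, let $f$ be a first spherical harmonic on $S^3$, so that $Q_g(df,df)=3\|df\|^2$. Take
$$T=\frac{10\,df\otimes df}{|df|^2+\varepsilon}+\varepsilon g .$$
For small $\varepsilon>0$ the corresponding $K$ lies in $\mathcal K$. As $\varepsilon\to0$,
$$Q^K(df,df)\to\big(3-\tfrac{10}3\big)\|df\|^2<0 .$$
So the proof of (b) applies with this $\mathcal K$. It yields metrics $\hat g=g_{n,s_n}$ for which the class contains no C-harmonic map.

By Proposition 8(i), (iii) and the compactness of $W^{1,1}\subset L^1$,
$$\int\big(6|d\varphi|_{\hat g}^2+S_{\hat g}\varphi^2\big)dv_{\hat g}=\int\Big(6|d\varphi|^2+\big(6-\tfrac3{10}\operatorname{tr}K_{s_n}\big)\varphi^2\Big)dv_g+o(1)\|\varphi\|_{W^{1,2}}^2 ,$$
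uniformly in $\varphi$. The function $6-\frac3{10}\operatorname{tr}K_s$ has a positive lower bound along the segment. Thus $\mu(\hat g)>0$ for large $n$. ∎
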